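\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,dsfont}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\T{\mathbb{T}}
\newcommand\M{\mathcal{M}}
\newcommand\lam{\lambda}
\newcommand\Lam{\Lambda}
\newcommand\Om{\Omega}
\newcommand\1{\mathds{1}}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\sbt{\subset}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lcm}{\operatorname{lcm}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Arithmetic implications of weak tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om\sbt\R$ be a union of $n$ intervals. We prove that every weak tiling measure for $\Om$ is supported on the lattice $(|\Om|/L_n)\Z$, where $L_n=e^{O(n^2)}$ is an explicit integer depending on $n$ alone. This strengthens the theorems of Kolountzakis, Lev and Matolcsi on the support of the measure and on the gaps of $\Om$, and answers their question on bounded density. For proper tilings we find the best possible constant, which is $\lcm(1,\dots,n)$. We also give applications to spectral sets.
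\end{abstract}

\maketitle

\section{Introduction}

A bounded, measurable set $\Om\sbt\R^d$ is \emph{spectral} if $L^2(\Om)$ has an orthogonal basis of exponentials. The set of their frequencies is called a \emph{spectrum}. Fuglede's conjecture, that the spectral sets are the translational tiles, remains open on the real line. Both classes of sets have the following property \cite{LM22}.

\begin{definition}
A \emph{weak tiling measure} for $\Om$ is a positive, locally finite measure $\nu$ satisfying $\1_\Om\ast(\delta_0+\nu)=1$ a.e. If there is such a measure, then $\Om$ is said to \emph{weakly tile its complement}. The weak tiling is \emph{proper} if $\nu$ is a sum of unit masses.
\end{definition}

We are concerned with sets of the form
\begin{equation}\label{eq:Om}
\Om=\bigcup_{i=1}^n(a_i,b_i),\qquad a_1<b_1<\dots<a_n<b_n,\qquad l_i=b_i-a_i .
\end{equation}
Let $\Theta$ consist of the sums $\sum p_il_i$ with nonnegative integer coefficients. Kolountzakis, Lev and Matolcsi \cite[Theorems 3.6 and 3.7]{KLM25} proved that if $\nu$ is a weak tiling measure for $\Om$, then the gap lengths $a_{k+1}-b_k$ belong to $\Theta$, and $\supp(\nu)\sbt\Theta\cup(-\Theta)$. Unless the $l_i$ are commensurable, $\Theta$ has unbounded density.

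Three problems were posed in \cite[Section 4]{KLM25}, and two have since been answered in the negative. A weak tiling need not be a convex combination of proper ones (Bell \cite{Bel26a}), and $\Om$ need not tile properly at all (Fan and Kiss \cite{FK26}). The remaining problem asks whether $\supp(\nu)$ must have bounded density. We show that it lies in a lattice, which moreover depends only on the number of the intervals and their total length. Define
\begin{equation}\label{eq:Ln}
K_n=n\prod_{q\le 2n}q^{1/(q-1)},\qquad
L_n=\lcm(1,2,\dots,\lfloor K_n\rfloor)\prod_{q\le 2n}q^{\lfloor (2n-1)/(q-1)\rfloor},
\end{equation}
where $q$, here and below, denotes a prime. The estimates of Mertens and Chebyshev give $K_n=O(n^2)$ and $\log L_n=O(n^2)$.

\begin{thm}\label{thm:main}
Let $\Om\sbt\R$ be a union of at most $n$ intervals, and let $\nu$ be a weak tiling measure for $\Om$. Then $\supp(\nu)$ generates a lattice $(|\Om|/L)\Z$, where $L$ is an integer dividing $L_n$. If the tiling is proper, then $L$ divides $\lcm(1,\dots,n)$.
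\end{thm}

In particular, an open interval of length $|\Om|$ contains at most $L_n$ atoms of $\nu$. The last assertion is best possible: for every $L\le n$, the set $\bigcup_{i=0}^{L-1}(2i,2i+1)$ has measure $L$ and tiles with the translation set $\{0,1\}+2L\Z$. For general weak tilings we do not determine the best constant. It lies between $\lcm(1,\dots,n)=e^{(1+o(1))n}$ and $L_n$.

The closest earlier result is the theorem of Lagarias and Wang \cite{LW96} that proper tilings of the line are periodic and rational. See also \cite{LM91}, \cite{KL96} for tilings by a function. These works rely on the masses being integers, and do not bound the denominators in terms of $n$. Weak tilings which are assumed from the outset to lie in $\Z$ were studied by Li and Shi \cite{LS26}.

In Section \ref{sec2} we show that $\nu$ is supported on some lattice, and in Section \ref{sec3} we control its spacing. Section \ref{sec4} contains applications. These include a sharper form of the gap theorem, a bound for the period of a spectrum, and a new case of Fuglede's conjecture. Section \ref{sec5} lists the questions left open.

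\section{Weak tiling measures are supported on a lattice}\label{sec2}

\subsection{}
We write $e(x)=e^{2\pi ix}$. A \emph{trigonometric polynomial} on $\Z$ is a finite sum $m(j)=\sum c(z)z^j$ over points $z$ with $|z|=1$. Its mean value is $c(1)$. By almost periodicity, if the distance from $m(j)$ to $[0,\infty)$ tends to zero as $j\to\infty$, then $m\ge0$. Likewise, if $m\ge 0$ and $c(1)=0$, then $m=0$.

\begin{thm}\label{thm:lat}
Let $\nu$ be a weak tiling measure for the set \eqref{eq:Om}. Then there are $h>0$ and a trigonometric polynomial $m$ such that $\delta_0+\nu=\sum_{j\in\Z}m(j)\delta_{jh}$.
\end{thm}

We first prove two auxiliary results on difference equations. The passage to a hypersurface in a torus is familiar from Fourier quasicrystals \cite{KS20}, and Theorem \ref{thm:dec} is an analogue of the periodic decomposition of integer configurations in \cite{KSz20}.

\subsection{Translation-bounded solutions of difference equations}
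Fix $\omega\in\R^r$ with rationally independent coordinates. Let $\M$ be the space of complex functions $f$ on $\Z^r$ such that
\[
\sup_{x\in\R}\ \sum_{\ip k\omega\in[x,x+1]}|f(k)|<\infty .
\]
A Laurent polynomial $Q(z)=\sum\kappa_jz^j$ in $r$ variables acts on $\M$ by $(Qf)(k)=\sum\kappa_jf(k-j)$. By a \emph{binomial} we mean a polynomial $z^v-\lam$, where $v\in\Z^r$ is primitive and $\lam$ is a nonzero complex number.

\begin{lem}\label{lem:curved}
Suppose that $Q\ne0$ has no binomial factor. If $f\in\M$ and $Qf=0$, then $f=0$.
\end{lem}

\begin{proof}
If $r=1$ then $Q$ is a monomial, so let $r\ge2$. Put
\[
G(\theta)=\sum\kappa_je(-\ip j\theta),\qquad \Sigma=\{\theta\in\R^r:G(\theta)=0\},\qquad \Sigma_T=\Sigma+[-\tfrac1T,\tfrac1T]\,\omega ,
\]
where $T\ge1$. We also regard these periodic sets as subsets of $\T^r=\R^r/\Z^r$. The functions $\xi\mapsto G(\theta+\xi\omega)$, $\theta\in\T^r$, form a compact family of nonzero entire functions. By Hurwitz's theorem, the number of their zeros in a given compact interval is bounded independently of $\theta$. Integrating along lines parallel to $\omega$ we get
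\begin{equation}\label{eq:tube}
|\Sigma_T\cap B|\le C\eps^{r-1}/T\quad\text{for every ball $B$ of radius $\eps\le1$.}
\end{equation}

Choose a Schwartz function $\varphi$ on $\R$ with $\varphi(0)=1$ and $\supp(\widehat\varphi)\sbt[-1,1]$, and let
\[
F_T(\theta)=\sum_kf(k)\,\varphi(\ip k\omega/T)\,e(-\ip k\theta).
\]
Since $f\in\M$, we have $|F_T|\le CT$. For fixed $\theta$, the translation-bounded measure $\eta=\sum f(k)e(-\ip k\theta)\delta_{\ip k\omega}$ satisfies $G(\theta+\xi\omega)\,\widehat\eta(\xi)=0$, because $Qf=0$. If $\theta\notin\Sigma_T$, then $\widehat\eta$ vanishes near $[-\frac1T,\frac1T]$, and so $F_T(\theta)=\int\varphi(t/T)\,d\eta(t)=0$. Thus $F_T$ is supported on $\Sigma_T$.

It follows from \eqref{eq:tube} that $\int_B|F_T|\le C\eps^{r-1}$. Hence the measures $F_T\,d\theta$ on $\T^r$ have bounded total variation. As $T\to\infty$, they converge weakly to a measure $\rho$ on $\Sigma$ with
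\[
f(k)=\int e(\ip k\theta)\,d\rho(\theta),\qquad |\rho|(B)\le C\eps^{r-1}.
\]
In particular, $\rho$ is absolutely continuous with respect to the Hausdorff measure $\mathcal H^{r-1}$.

We claim that $f(k)\to0$ as $|k|\to\infty$. Note first that $\Sigma$ contains no hyperplane $\theta_0+v^\perp$. Otherwise, by the linear independence of characters, two exponents of $Q$ would differ by a multiple of $v$, so we could take $v$ to be a primitive integer vector. Completing $v$ to a basis of $\Z^r$, we would find that $z^v-e(-\ip v{\theta_0})$ divides $Q$. Since $G$ is analytic, we conclude that every hyperplane meets $\Sigma$ in an $\mathcal H^{r-1}$-null set.

At each point of $\Sigma$, some derivative $\partial^\alpha|G|^2$ vanishes while its gradient does not. Hence $\Sigma$ is covered by countably many connected real-analytic hypersurfaces, and those lying in a hyperplane carry no mass of $\rho$. The others are of finite type. On such a hypersurface, a measure with smooth, compactly supported density has a Fourier transform which tends to zero at infinity \cite[Chapter VIII, Section 3.2]{Ste93}. Now $\rho$, viewed as a measure on $[0,1)^r$, is a limit in total variation of finite sums of such measures. This proves the claim.

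Finally, fix $k_0$. The Cauchy--Schwarz inequality, \eqref{eq:tube} and Parseval's identity give
\[
|f(k_0)\varphi(\ip{k_0}\omega/T)|^2\le\Big(\int_{\T^r}|F_T|\Big)^2\le\frac CT\sum_k|f(k)|^2\,|\varphi(\ip k\omega/T)|^2 .
\]
Given $\delta>0$, the finitely many terms with $|f(k)|>\delta$ contribute $O(1/T)$ to the right hand side. The other terms contribute at most $C\delta$, since $f\in\M$. Letting $T\to\infty$ and then $\delta\to0$, we obtain $f(k_0)=0$.
\end{proof}

\begin{thm}\label{thm:dec}
Let $Q\ne0$, $f\in\M$ and $Qf=0$. Then $f$ is a finite sum of elements of $\M$, each annihilated by a binomial factor $z^v-\lam$ of $Q$ with $|\lam|=1$.
\end{thm}

\begin{proof}
We use induction on the number of irreducible factors of $Q$. By Lemma \ref{lem:curved} we may assume that $Q=(z^v-\lam)R$. The bounded function $g=Rf$ satisfies $z^vg=\lam g$. If $|\lam|\ne1$ then $g=0$, and we apply the inductive hypothesis to $R$.

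If $|\lam|=1$, let $f_1$ be a pointwise limit of a subsequence of the averages $J^{-1}\sum_{j=0}^{J-1}\lam^{-j}z^{jv}f$. Then $f_1\in\M$ by Fatou's lemma, $z^vf_1=\lam f_1$, and $Rf_1=g$. So $R(f-f_1)=0$, and the inductive hypothesis applies to $f-f_1$.
\end{proof}

\subsection{}
We now use the positivity of the weak tiling measure.

\begin{proof}[Proof of Theorem \ref{thm:lat}]
Let $\mu=\delta_0+\nu$. It is translation-bounded, since $\1_{(a_1,b_1)}\ast\mu\le1$ a.e. Let $\sigma=\sum(\delta_{a_i}-\delta_{b_i})$ be the derivative of $\1_\Om$, so that $\sigma\ast\mu=0$. The argument of \cite[Theorem 3.2]{KLM25} shows that
\begin{equation}\label{eq:star}
\text{if $\delta_0\le\mu'\le\mu$ and $\sigma\ast\mu'=0$, then $\mu'=\mu$.}
\end{equation}
Indeed, $\1_\Om\ast\mu'$ is a constant lying between $\1_\Om$ and $1$, so $\1_\Om\ast(\mu-\mu')=0$.

Let $\Gamma$ be the group generated by the endpoints $a_i,b_i$, and let $\omega_1,\dots,\omega_r$ be a basis of $\Gamma$. Applying \eqref{eq:star} to the restriction of $\mu$ to $\Gamma$, we see that $\mu=\sum f(k)\delta_{\ip k\omega}$ with $0\le f\in\M$. The equation $\sigma\ast\mu=0$ reads $Qf=0$, where $Q$ is the Laurent polynomial corresponding to $\sigma$. Theorem \ref{thm:dec} yields finite sums
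\[
f=\sum_vf_v,\qquad f_v=\sum_\lam f_{v,\lam},\qquad z^vf_{v,\lam}=\lam f_{v,\lam},
\]
where $f_{v,\lam}\in\M$, $|\lam|=1$, $z^v-\lam$ divides $Q$, and the $v$ are distinct primitive vectors with $\ip v\omega>0$.

Fix $v$ and $k_0$, and consider the trigonometric polynomial $p(j)=f_v(k_0+jv)$. For $v'\ne v$, the function $|f_{v',\lam}|$ is constant on each coset of $\Z v'$. These constants are summable, as each coset contains a point with $0\le\ip k\omega<\ip{v'}\omega$. The points $k_0+jv$ lie in distinct cosets, so $f_{v'}(k_0+jv)\to0$. Therefore $p(j)-f(k_0+jv)\to0$, which implies that $p\ge0$.

If $f_v\ne0$, then for some $k_0$ the polynomial $p$ has positive mean, so the value $\lam=1$ must occur. Thus $z^v-1$ divides $Q$. With $h=\ip v\omega$, this shows that $\sum_j\1_\Om(x-jh)$ is constant a.e. The constant is an integer, and it equals $|\Om|/h$. But only one primitive vector $v$ can have $\ip v\omega$ equal to a positive rational multiple of $|\Om|$. Hence $f=f_v$ for this vector.

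The restriction of $f_{v,\lam}$ to $\Z v$ is still annihilated by $z^v-\lam$, and so by $Q$. It follows from \eqref{eq:star} that $\mu$ coincides with its restriction to $h\Z$. The theorem follows, with $m(j)=f_v(jv)$.
\end{proof}

\section{The spacing of the lattice}\label{sec3}

\subsection{}\label{sec:fib}
By Theorem \ref{thm:lat}, we may rescale so that $\supp(\nu)$ generates $\Z$. Then $\delta_0+\nu=\sum m(j)\delta_j$, where $m$ is a trigonometric polynomial. For a.e.\ $x$, the set
\begin{equation}\label{eq:fib}
A=A_x=\{j\in\Z:x+j\in\Om\}
\end{equation}
satisfies
\begin{equation}\label{eq:wt}
\1_A\ast m=1,\qquad m\ge0,\qquad m(0)=1 .
\end{equation}
Taking mean values shows that $|A_x|$ does not depend on $x$, so it equals $|\Om|$. Theorem \ref{thm:main} is therefore a consequence of the next result.

\begin{thm}\label{thm:disc}
Let a finite set $A\sbt\Z$ consist of at most $n$ blocks of consecutive integers. Let $m$ be a trigonometric polynomial satisfying \eqref{eq:wt}, whose support generates $\Z$. Then:
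\begin{enumerate}
\item[(i)] $|A|$ divides $L_n$;
\item[(ii)] if $m$ takes only the values $0$ and $1$, then $|A|$ divides $\lcm(1,\dots,n)$.
\end{enumerate}
\end{thm}

We assume that $\min A=0$, and put $L=|A|$, $A(X)=\sum_{a\in A}X^a$ and $P(X)=(1-X)A(X)$. The polynomial $P$ has at most $2n$ terms. We identify polynomials with their sequences of coefficients.

\subsection{The periodic part of a weak tiling}
The \emph{periodic part} $m_0$ of a trigonometric polynomial $m(j)=\sum c(z)z^j$ is the sum of the terms in which $z$ is a root of unity. Li and Shi \cite{LS26} proved that if \eqref{eq:wt} has a solution, then it has a periodic one. We need their result in the following specific form, so we include a proof.

\begin{lem}\label{lem:per}
Let $A\sbt\Z$ be any finite set. If a trigonometric polynomial $m$ satisfies \eqref{eq:wt}, then so does $m_0$. Moreover, $m_0(j)>0$ whenever $m(j)>0$.
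\end{lem}

\begin{proof}
Let $Z=\{z:c(z)\ne0\}$. We have $c(1)=1/L$, and since $m$ is real, $A(z)=A(1/z)=0$ for $z\in Z\setminus\{1\}$. Let $H$ be the discrete multiplicative group generated by $Z$. The characters $z\mapsto z^j$ separate the points of $H$, so they are dense in its dual group. Consequently
\[
M(\chi):=\sum_{z\in Z}c(z)\chi(z)\ge0\quad\text{for every character $\chi$ of $H$.}
\]

Let $\tau$ be an automorphism of $\overline\Q$, and write $\tau(z)=e^{\rho(z)}u(z)$ with $\rho(z)$ real and $|u(z)|=1$. Both $\rho$ and $u$ are homomorphisms on $H$. For $z\in Z\setminus\{1\}$, the polynomial $A$ vanishes at $\tau(z)$ and at $\overline{\tau(1/z)}$, that is, at both points $e^{\pm\rho(z)}u(z)$. Using the Fourier transform of the Poisson kernel, we obtain
\[
1=\sum_{z\in Z}c(z)A\big(e^{-|\rho(z)|}u(z)\big)
=m(0)+\sum_{a\in A\setminus\{0\}}\frac1\pi\int_\R M(u^ae^{is\rho})\frac{a\,ds}{a^2+s^2}.
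\]
Since $m(0)=1$, this forces $M(u^ae^{is\rho})=0$ for all $s$ and all $a\in A\setminus\{0\}$. Taking the mean over $s$ gives $\sum_{\rho(z)=0}c(z)u(z)^a=0$ for these $a$. Hence
\[
\sum_{\rho(z)=0}c(z)=\sum_{\rho(z)=0}c(z)A(u(z))=1 .
\]
The function $\sum_{\rho(z)=0}c(z)z^j$ is nonnegative, being the mean over $s$ of $M(z^je^{is\rho})$. It therefore satisfies \eqref{eq:wt}.

We have shown that the terms with $|\tau(z)|\ne1$ can be discarded. We repeat this until no $\tau$ discards anything. The elements of $Z$ are algebraic integers, so by Kronecker's theorem what remains is $m_0$.

For the last assertion, let $N$ be a period of $m_0$. Then $m_0(j)$ is the mean value of the nonnegative trigonometric polynomial $t\mapsto m(j+Nt)$.
\end{proof}

\subsection{Admissible periods}
Let $\ell\ge L/n$ be the size of the largest block of $A$. Call a positive integer $N$ \emph{admissible} if there is a function $w\ge0$ on $\Z$, not identically zero, such that
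\begin{equation}\label{eq:adm}
w(t)=w(\gcd(t,N)),\qquad w(t)=0\ \text{ for }0<t<\ell,\qquad P\ast w=0 .
\end{equation}
Call a prime power $q^j$, $j\ge1$, \emph{full} if there is a residue class modulo $q^{j-1}$ such that each of its $q$ subclasses modulo $q^j$ contains an exponent of $P$. The number of classes modulo $q^j$ containing an exponent is nondecreasing in $j$, and it grows by at least $q-1$ when $q^j$ is full. Hence
\begin{equation}\label{eq:full}
\text{at most $(2n-1)/(q-1)$ powers of $q$ are full.}
\end{equation}

\begin{lem}\label{lem:trunc}
Let $w$ satisfy \eqref{eq:adm} with $N=q^kM$, $q\nmid M$. Suppose that $1\le j\le k$, that $q^j$ is not full, and that $w$ is not supported on $q^j\Z$. Then $N'=q^{j-1}M$ is admissible.
\end{lem}

\begin{proof}
Let $w'(t)=w(\gcd(t,N'))$. This function vanishes for $0<t<\ell$. It agrees with $w$ outside $q^j\Z$, so it is not identically zero. Also, $P\ast w'=P\ast(w'-w)$ vanishes on every class modulo $q^j$ which contains no exponent of $P$. Since $q^j$ is not full, every progression $x+N'\Z$ meets such a class. But $P\ast w'$ has period $N'$, so it is zero.
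\end{proof}

\begin{lem}\label{lem:size}
If $N$ is admissible, then $L\le K_n\gcd(L,N)$.
\end{lem}

\begin{proof}
We may assume that no proper divisor of $N$ is admissible. Take $w$ as in \eqref{eq:adm}, and let $t$ be a random residue modulo $N$ whose distribution is proportional to $w$. For $d\mid N$, let $\pi(d)$ be the probability that $d\mid t$. We always have $\gcd(t,N)\ge\ell$, and therefore
\begin{equation}\label{eq:log}
\log\ell\le\mathbb E\log\gcd(t,N)=\sum_{q^j\mid N}\pi(q^j)\log q .
\end{equation}

Say that $q^j\mid N$ is \emph{missing} if the cyclotomic polynomial $\Phi_{q^j}$ does not divide $A(X)$. Let $D$ be the product of the numbers $\Phi_{q^j}(1)=q$ over the prime powers $q^j\mid N$ which are not missing. Then $D$ divides both $L$ and $N$, and these prime powers contribute at most $\log D$ to \eqref{eq:log}.

If $q^j$ is missing, then $P\ast w=0$ implies that $\mathbb E\,\zeta^t=0$ for every root of unity $\zeta$ of order $q^j$. Summing over $\zeta$ gives $\pi(q^j)=\pi(q^{j-1})/q$. As $\pi(q^j)$ is nonincreasing in $j$, the $s$th missing power of $q$ has $\pi(q^j)\le q^{-s}$. The missing powers of $q$ thus contribute at most $(\log q)/(q-1)$.

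If $q>2n$, then no power of $q$ is full. By Lemma \ref{lem:trunc} and the minimality of $N$, we then have $\pi(q^j)=1$ for all $q^j\mid N$, so no power of $q$ is missing. Altogether $\ell\le DK_n/n$, and $L\le n\ell\le K_nD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}(i)]
Let $N$ be a period of $m_0$, and let $w(t)$ be the average of $m_0(ut)$ over the units $u$ modulo $N$. The zeros of $A(X)$ are closed under Galois conjugation, so by Lemma \ref{lem:per} the function $w$ satisfies \eqref{eq:wt}. Evaluating $\1_A\ast w$ on $A$ shows that $w$ vanishes on $(A-A)\setminus\{0\}$. Hence $w$ satisfies \eqref{eq:adm}. Its support contains that of $m$, so it generates $\Z$.

Fix $q$, and let $j\ge1$ be least such that $q^j$ is not full. There is an admissible integer not divisible by $q^j$: either $N$ itself, or the one given by Lemma \ref{lem:trunc}. If $q^s\mid L$, then Lemma \ref{lem:size} yields $q^{s-(j-1)}\le K_n$. By \eqref{eq:full},
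\[
s\le\Big\lfloor\frac{2n-1}{q-1}\Big\rfloor+\lfloor\log_qK_n\rfloor ,
\]
which is the exponent of $q$ in $L_n$.
\end{proof}

\subsection{Proper tilings}\label{sec:proper}
Fix $q$. For an integer polynomial $F=\sum F_tX^t$, a root of unity $\chi$ of order prime to $q$, and $j\ge0$, let
\[
F_j^\chi(x)=\sum_{t\equiv x\ (\mathrm{mod}\ q^j)}F_t\,\chi^t .
\]
For $j\ge1$, we say that $F$ is \emph{flat at} $(j,\chi)$ if $F_j^\chi$ has period $q^{j-1}$, that is, if $F_{j-1}^\chi=qF_j^\chi$. Since $\Phi_{q^j}$ is irreducible over $\Q(\chi)$, this holds if and only if $F(\zeta\chi)=0$ for one, or equivalently every, root of unity $\zeta$ of order $q^j$.

Suppose that $A\oplus B=\Z_N$, where $N=q^kM$ and $q\nmid M$. If $1\le j\le k$ and $\chi^M=1$, then $A$ or $B$ is flat at $(j,\chi)$. For $\chi=1$, evaluation at $X=1$ shows that exactly one of them is flat. It also shows that $q^{|J|}$ is the exact power of $q$ dividing $|A|$, where $J$ is the set of $j\le k$ for which $A$ is flat at $(j,1)$; see \cite{CM99}.

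The next lemma uses the slabs of {\L}aba and Londner \cite{LL22} and a congruence argument in the spirit of Tijdeman \cite{Tij95}. It is closely related to the Coven--Meyerowitz conjecture, for which a proof was recently given in \cite{Pra26}, and we claim no novelty for it.

\begin{lem}\label{lem:slab}
If $j\in J$ and $\chi^M=1$, then $A$ is flat at $(j,\chi)$ or $B_j^\chi=0$.
\end{lem}

\begin{proof}
First let $j=k$. The slab $A^{(y)}$ consists of the elements of $A$ congruent modulo $q^k$ to one of $y,\dots,y+q^{k-1}-1$. It has $|A|/q$ elements, since $k\in J$. Let $g$ be the product $A^{(y)}(X)B(X)$ reduced modulo $X^{N/q}-1$. Then
\begin{equation}\label{eq:slab}
g_{k-1}^\chi(x)=\sum_{t=y}^{y+q^{k-1}-1}A_k^\chi(t)\,B_{k-1}^\chi(x-t).
\end{equation}
If $A$ is flat at $(k,\chi)$, this equals $(AB)^\chi_{k-1}(x)/q$, which is $M$ for $\chi=1$ and $0$ otherwise. If not, then $B$ is flat at $(k,\chi)$, and \eqref{eq:slab} lies in $q\Z[\chi]$. Fourier inversion over the $M$th roots of unity gives $Mg_t\equiv M\pmod q$, so $g_t\ge1$ for all $0\le t<N/q$. These coefficients sum to $N/q$, and hence
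\begin{equation}\label{eq:slab2}
A^{(y)}\oplus B=\Z_{N/q}\quad\text{for every $y$.}
\end{equation}
In particular \eqref{eq:slab} does not depend on $y$, so
\[
\big(A_k^\chi(y)-A_k^\chi(y+q^{k-1})\big)B_{k-1}^\chi(x-y)=0
\]
for all $x,y$. If $A$ is not flat at $(k,\chi)$, we get $qB_k^\chi=B_{k-1}^\chi=0$.

For $j<k$ we use induction on $k$. Whichever of $A,B$ is flat at $(k,1)$ is a disjoint union of $q$ slabs, and by \eqref{eq:slab2} each slab tiles $\Z_{N/q}$ together with the other set. In each of these tilings it is the factor coming from $A$ which is flat at $(j,1)$, since one factor is unchanged. Apply the inductive hypothesis and sum over the slabs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}(ii)]
Tilings of $\Z$ by a finite set are periodic, so $m$ gives a tiling $A\oplus B=\Z_N$ with $0\in B$. Let $q^s$, $s\ge1$, be an exact prime power divisor of $L$. In the notation above, $|J|=s$. We must prove that $q^s\le n$.

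The set $B'=B\cap q\Z_N$ contains $0$ and is a proper subset of $B$, so $\1_A\ast\1_{B'}$ is not constant on $\Z_N$. Hence $P(\zeta\chi)B'(\zeta\chi)\ne0$ for some $\zeta,\chi$ with $\zeta^{q^k}=\chi^M=1$. If $\zeta$ had order at least $q^2$, then $B$ would vanish at $\zeta\chi$ and at its conjugates $\eta\zeta\chi$, $\eta^q=1$. This is impossible, since $B'(\zeta\chi)$ is the average of these values. Thus $\zeta^q=1$, and so $P_1^\chi\ne0$ and $B_1^\chi\ne0$. Then $B_j^\chi\ne0$ for all $j\ge1$. By Lemma \ref{lem:slab}, $P$ is flat at both $(j,1)$ and $(j,\chi)$ for every $j\in J$.

For a class $C$ modulo $q^j$, write $\alpha(C)$ and $\beta(C)$ for the values of $P_j^1$ and $P_j^\chi$ on $C$. Let $s_j=|J\cap(j,k]|$. We claim that:
\begin{enumerate}
\item[(a)] if $\alpha(C)\ne0$, then $C$ contains at least $q^{s_j}$ exponents of $P$;
\item[(b)] if $\alpha(C)=0\ne\beta(C)$, then it contains at least $2q^{s_j}$ of them.
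\end{enumerate}
This is clear for $j=k$, and we proceed downwards. If $j+1\in J$, then all $q$ subclasses of $C$ have the values $\alpha(C)/q$ and $\beta(C)/q$, and the claim follows. Otherwise $s_j=s_{j+1}$. In case (a), some subclass has $\alpha\ne0$. In case (b), either two subclasses have $\alpha\ne0$, or some subclass has $\alpha=0\ne\beta$. This proves the claim.

Recall that $P(1)=0$. If $P(\chi)\ne0$, then (b) with $j=0$ gives $2n\ge2q^s$. If $P(\chi)=0$, then $P$ is not flat at $(1,\chi)$, since $P_1^\chi\ne0$. Hence $1\notin J$, so $P_1^1\ne0$, and two classes modulo $q$ have $\alpha\ne0$. Now (a) gives $2n\ge2q^s$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. Note that, by Lemma \ref{lem:per}, a finite union of intervals which has a weak tiling measure also has one for which $\delta_0+\nu$ is periodic.

\section{Some applications}\label{sec4}

\subsection{Gaps and lengths}
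We first show that the coefficients in \cite[Theorem 3.6]{KLM25} may be taken to differ from each other by at most $L_n$. For given lengths $l_i$, the gaps are thus confined to finitely many arithmetic progressions.

\begin{thm}
If the set \eqref{eq:Om} weakly tiles its complement, then each gap length has the form $p\,|\Om|+\sum p_il_i$, with integers $p\ge0$ and $0\le p_i\le L_n$.
\end{thm}

\begin{proof}
Let $\mu,\sigma$ be as in Section \ref{sec2}, and consider the intervals $(a_i+t,b_i+t)$, $t\in\supp(\mu)$. As $\sigma\ast\mu=0$, the right endpoint of each is the left endpoint of another. Those with $t\ne0$ are disjoint from $\Om$. So, as in \cite{KLM25}, each gap is filled by a finite chain of adjacent intervals.

Label each interval of the chain by the pair $(i,\,t\bmod|\Om|)$. If a label repeats, then the distance between the two left endpoints is a multiple of $|\Om|$. Cut out the part of the chain between these points, and translate the later intervals to close it up. This does not change their labels. In the end no label repeats, and by Theorem \ref{thm:main} each index $i$ occurs at most $L_n$ times.
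\end{proof}

\begin{thm}\label{thm:gen}
Suppose that no nonempty proper subsum of $l_1+\dots+l_n$ is an integer multiple of $|\Om|/L_n$. If the set \eqref{eq:Om} weakly tiles its complement, then it tiles with the lattice $|\Om|\Z$, and this is its only weak tiling.
\end{thm}

\begin{proof}
Let $h=|\Om|/L_n$. Since $\mu$ is supported on $h\Z$, the restriction $\sigma_C$ of $\sigma$ to any coset $C$ of $h\Z$ satisfies $\sigma_C\ast\mu=0$. Taking mean values, we see that $\sigma_C$ has total mass zero. Hence the directed graph with the $n$ edges $a_i+h\Z\to b_i+h\Z$ decomposes into simple cycles. The lengths along a cycle sum to a multiple of $h$, so there is only one cycle.

Each nonzero $\sigma_C$ thus has the form $\delta_{a_j}-\delta_{b_i}$, and $b_i-a_j$ is a period of $\mu$. These periods sum to $|\Om|$, so $\mu\ge\mu':=\sum_j\delta_{j|\Om|}$. The function $\1_\Om\ast\mu'$ is periodic, is at most $1$, and has mean $1$. So it equals $1$ a.e., and $\mu=\mu'$.
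\end{proof}

Thus weak tiling, tiling and spectrality are equivalent whenever $(l_1,\dots,l_n)$ avoids finitely many explicit hyperplanes, whatever the gaps are. For related results on spectral sets, see \cite{Bel26b}.

\subsection{Spectral sets}
Every spectrum $\Lam$ of a bounded set $\Om\sbt\R$ is periodic \cite{BM11}, \cite{IK13}. After translation and rescaling, $\Lam=\Lam_0+\Z$ with $0\in\Lam_0\sbt[0,1)$. It is known \cite{DJ13} that then $L=|\Lam_0|$ equals $|\Om|$, and that for a.e.\ $x$ the matrix $L^{-1/2}(e(a\lam))$, $a\in A_x$, $\lam\in\Lam_0$, is unitary, where $A_x$ is given by \eqref{eq:fib}. By Parseval's identity,
\begin{equation}\label{eq:spec}
m(j)=\Big|\frac1L\sum_{\lam\in\Lam_0}e(j\lam)\Big|^2
\end{equation}
satisfies \eqref{eq:wt} for these sets $A_x$, so it defines a weak tiling by $\Om$. If $1$ is the least period of $\Lam$, then the support of $m$ generates $\Z$. Theorem \ref{thm:main} therefore gives:

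\begin{thm}
If $\Om$ is a union of $n$ intervals, then every spectrum of $\Om$ has period $L_n/|\Om|$.
\end{thm}

For each $n$ there are thus finitely many values of $L$ to consider. Fuglede's conjecture is known for $n\le4$ \cite{Lab01}, \cite{Shi26}, \cite{Bel26a}. The next result disposes of many values of $L$, with no restriction on $n$.

\begin{thm}\label{thm:fug}
Let a bounded, measurable set $\Om\sbt\R$ have a spectrum with period $L/|\Om|$, where the integer $L$ has at most one odd prime factor. Then $\Om$ tiles $\R$. In particular, a spectral set of $2^ap^b$ integers, with $p$ prime, tiles $\Z$.
\end{thm}

We use the following theorem of Fan and Kiss \cite[Theorem 1.2 and Lemma 3.1]{FK26}; see also \cite{SW26}. If $N$ has at most two prime factors, and several subsets of $\Z_N$ satisfy \eqref{eq:wt} with the same positive-definite function $m$, then they have a common tiling complement. To reduce to this case, we extend to prime powers the elimination argument of Tan and Zhang \cite{TZ26}, which removes a prime dividing the modulus exactly once.

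\begin{proof}
Lemma \ref{lem:per}, applied to \eqref{eq:spec}, shows that all differences of elements of $\Lam_0$ are rational; this is the theorem of Fu and Song \cite{FS26}. So the numbers $e(\lam)$ are $N$th roots of unity for some $N$.

Let $q\nmid L$ be an odd prime. Write $e(\lam)=\zeta_\lam\chi_\lam$, where the order of $\zeta_\lam$ is a power of $q$ and that of $\chi_\lam$ is prime to $q$. We claim that the matrices above remain unitary when $e(\lam)$ is replaced by $\chi_\lam$. That is, $A(\chi_{\lam_2}/\chi_{\lam_1})=0$ for $A=A_x$ and $\lam_1\ne\lam_2$.

This is clear if $\zeta=\zeta_{\lam_1}/\zeta_{\lam_2}$ equals $1$, so let $\zeta$ have order $q^j$, $j\ge1$. Multiplication by $\zeta^a$ on $\ell^2(A)$ has the unitary matrix
\[
Y_{\lam\lam'}=L^{-1}A(\zeta\eta^{-1}\chi),\qquad \eta=\zeta_\lam/\zeta_{\lam'},\quad\chi=\chi_{\lam'}/\chi_\lam .
\]
Let $U$ be the group of $q^{j-1}$th roots of unity. If $\eta\ne1$, then $A(\eta^{-1}\chi)=0$ by orthogonality. If $\eta\notin U\cup\zeta U$, then $\zeta\eta^{-1}$ has the same order as $\eta^{-1}$, so $Y_{\lam\lam'}=0$. Hence $Y=D+S$, where $D$ consists of the entries with $\eta\in U$, and $S$ of those with $\eta\in\zeta U$.

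The cosets $U,\zeta U,\zeta^{-1}U$ are distinct, because $q$ is odd. Separating the entries of $YY^*=Y^*Y=I$ accordingly, we get $SD^*=0$ and $D^*D+S^*S=I$. Therefore $S=SS^*S$.

When $\eta\in\zeta U$, the polynomial $A$ is flat at $(j,\chi)$ in the sense of Section \ref{sec:proper}. So $A(\zeta\eta^{-1}\chi)$, which is a combination of the values of $A_{j-1}^\chi$ with coefficients in $U$, is divisible by $q$. The entries of $S$ thus lie in $qR$, where $R=\Z[e(1/N),1/L]$. By $S=SS^*S$ they lie in $q^iR$ for all $i$, and so $S=0$. In particular $Y_{\lam_1\lam_2}=0$, which is the claim.

After removing all such primes $q$ in turn, we may assume that $N$ has at most two prime factors. Each $A_x$ injects into $\Z_N$, since the rows of its matrix are distinct. The function \eqref{eq:spec} formed from the new frequencies is positive-definite. So the sets $A_x$ have a common tiling complement $B\sbt\Z_N$, and $\Om$ tiles with $B+N\Z$. The last assertion is the case $\Om=A+(0,1)$.
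\end{proof}

\subsection{Two examples}
The weights in Theorem \ref{thm:lat} need not be periodic. The set $A=\{0,\pm1,\pm7\}$ is a complete residue system modulo $5$, and with $y=z+1/z$ we have
\[
A(z)=(y^2+y-1)(y^5-y^4-5y^3+4y^2+5y-1).
\]
The quintic is irreducible modulo $2$, and has a root $2\cos\theta\in(0,1)$. If $e^{i\theta}$ were a root of unity, then its order would be $11$ or $22$. This is impossible, as $11$ divides neither $A(1)=5$ nor $A(-1)=-3$. The weights $m(2j)=\1_{5\Z}(j)$, $m(2j+1)=(1+\cos j\theta)/5$ therefore give a non-periodic weak tiling by $2A+(0,1)$.

Some assumption on the lengths is needed in Theorem \ref{thm:gen}, as shown by the set of $10800$ integers constructed in \cite{FK26}. If one does not ask for a positive-definite weak tiling, then the same two-layer scheme works with $60$ integers.

Identify $\Z_{900}$ with $\Z_{25}\times(\Z_4\times\Z_9)$. In the first factor let $H=5\Z_{25}$ and $T=\{0,\dots,4\}$. In the second let
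\[
H'=\{0,2\}\times\{0,3,6\},\quad T'=\{0,1\}\times\{0,1,2\},\quad F=\{0,2\}\times\{3\},\quad u=(1,0).
\]
Let $f=1$ on the graph of a bijection $H\setminus\{20\}\to H'\setminus F$ taking $0$ to $0$. Let $f=\frac12$ on $\{20\}\times F$, and $f=\frac1{10}$ on $H\times(F+u)$. For $x\notin H$, let $f(x,y)=\frac1{30}$ if $y\in H'+u$, and $f(x,y)=\frac1{24}$ if $y\notin H'\cup(H'+u)$. Elsewhere let $f=0$.

Summing $f$ over a coset of $H'$ gives one of the functions $\1_H$, $\frac15$, $\frac14(1-\1_H)$. The convolution of each with $\1_T$ is $1$. Summing $f$ over a coset of $H$ gives either $\1_{H'}+\frac12(\1_{F+u}-\1_F)$, or an $H'$-periodic function whose six values are $0$, $\frac16$ and four times $\frac5{24}$. The convolution of each with $\1_{T'}$ is $1$.

Thus $A_1=H\times T'$ and $A_2=T\times H'$ both satisfy \eqref{eq:wt} with $m=f$. Lift them to $\Z$ and put $A=2A_1\cup(2A_2+1)$. This set has $60$ elements, and it satisfies \eqref{eq:wt} with $m(2j)=f(j)$, $m(2j+1)=0$. It has $36$ elements divisible by $5$, six congruent to $1$ modulo $25$, and none congruent to $6$ modulo $25$. Hence no $\Phi_{5^j}$ divides $A(X)$, although $5$ divides $|A|$. By Section \ref{sec:proper}, $A$ does not tile $\Z$. In view of \eqref{eq:star}, the set $A+(0,1)$ does not tile $\R$, while it weakly tiles its complement.

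\section{Open problems}\label{sec5}

\subsection{}
Can $L_n$ be replaced by $\lcm(1,\dots,n)$ for all weak tilings? Our proof for proper tilings uses the integrality of the weights, in Lemma \ref{lem:slab}.

\subsection{}
Is a weak tiling measure of an arbitrary bounded, measurable subset of $\R$ supported on a lattice? We do not know even whether it must be a pure point measure.

\subsection{}
What is the least number of intervals in a set that weakly tiles its complement but does not tile? It is at least $3$ by \cite[Theorem 3.11]{KLM25}, and at most $60$ by the example above.

\end{document}
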